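\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\Av{\operatorname{Av}}
\def\Ext{\operatorname{Ext}}
\def\rk{\operatorname{rk}}
\def\pr{\operatorname{pr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frqq}{\mathfrak{q}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frv}{\mathfrak{v}}
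\newcommand{\frz}{\mathfrak{z}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caY}{\mathcal{Y}}

\begin{document}

\title[Dirac cohomology without unitarity]{Dirac cohomology and Lie algebra cohomology without unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Pand\v zi\'c and Renard identified the Dirac cohomology of a unitary representation of a hermitian group with its nilpotent Lie algebra cohomology. We show that for simply laced groups this identification holds for every irreducible Harish-Chandra module, unitary or not, at every infinitesimal character. For the other hermitian groups it holds away from the walls of the short noncompact roots, and it can fail on those walls. We also determine all $\theta$-stable parabolic subalgebras of simple Lie algebras for which the two cohomologies agree on all irreducible modules, or on all irreducible unitary modules.
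\end{abstract}

\maketitle

\section{Introduction}

Kostant's calculation of the cohomology of a nilradical with coefficients in a finite-dimensional module \cite{K2} is a piece of Hodge theory, and it rests on a positive definite inner product. Positivity is equally important in Parthasarathy's work on the Dirac operator and the discrete series \cite{Pa}. On the other hand, Vogan's Dirac cohomology \cite{HP} and its version for the cubic Dirac operator \cite{K3} are defined for all modules. One may therefore ask how much of the relation between Dirac operators and Lie algebra cohomology depends on an inner product.

Let $G$ be a connected noncompact simple Lie group with finite center and Lie algebra $\frg_0$. Let $K$ be the maximal compact subgroup fixed by a Cartan involution $\theta$, and write $\frg=\frk\oplus\frp$ for the complexified Cartan decomposition. Let $\frqq=\frl\oplus\fru\neq\frg$ be a $\theta$-stable parabolic subalgebra, that is, one defined by an element of $i\frk_0$. We call $\frqq$ \emph{holomorphic} if $(\frg,\frk)$ is hermitian, $\frl\subset\frk$, and $\fru\cap\frp$ is $\frp^+$ or $\frp^-$. The cubic Dirac operator $D$ of $(\frg,\frl)$ acts on $V\otimes S$, where $V$ is a $(\frg,K)$-module and $S$ is the spin module for $\fru\oplus\bar\fru$. The Dirac cohomology $H_D(\frg,\frl;V)$ is $\ker D/(\ker D\cap\operatorname{im}D)$. The main theorem of Huang, Pand\v zi\'c and Renard (\cite{HPR}, Theorem 7.8) gives isomorphisms of $\frl$-modules
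\begin{equation}\label{main}
H_D(\frg,\frl;V)\cong H^\cdot(\bar\fru,V)\otimes\C_{\rho(\bar\fru)}
\cong H_\cdot(\fru,V)\otimes\C_{\rho(\bar\fru)}
\end{equation}
when $\frqq$ is holomorphic and $V$ is unitary.

Huang and Xiao \cite{HX} proved the analogous statement for simple highest weight modules in a parabolic category $\mathcal O$. For irreducible modules of linear groups with regular infinitesimal character, and $\frl\subset\frk$, one can deduce \eqref{main} from the parity vanishing in Kazhdan--Lusztig theory \cite{V1}; compare \cite{H}. At singular infinitesimal character a weight can occur in both even and odd degrees, and this argument breaks down. Carayol's calculation \cite{C} for the degenerate limit of discrete series of $SU(2,1)$ is an example, and it shows that \eqref{main} can fail for a nonholomorphic $\frqq$; see also \cite{So}. A failure with noncompact $\frl$ is recorded in \cite{HPR}, Remark 4.9.

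Our purpose is to remove the unitarity assumption wherever this is possible. Let $\frqq$ be holomorphic and let $V$ be \emph{any} irreducible $(\frg,K)$-module. We prove (Theorem \ref{thm:main}) that an irreducible $\frl$-module has the same multiplicity in the three spaces in \eqref{main}, provided its infinitesimal character is not orthogonal to a short noncompact root. Here all roots of a simply laced system count as long. Thus \eqref{main} holds for every irreducible $V$ if $\frg_0$ is one of
\[
\mathfrak{su}(p,q),\quad \mathfrak{so}^*(2n),\quad \mathfrak{so}(2,2n),\quad
\mathfrak e_{6(-14)},\quad \mathfrak e_{7(-25)}.
\]

This list cannot be enlarged. We show (Theorem \ref{thm:class}) that \eqref{main} holds for all irreducible modules of all groups with Lie algebra $\frg_0$ if and only if $\frqq$ is holomorphic and $\frg$ is simply laced. It holds for all irreducible unitary modules if and only if $\frqq$ is holomorphic.

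The paper is arranged as follows. Section 2 reduces \eqref{main} to an equality of weight multiplicities, and Section 3 transfers the problem to the flag variety. In Section 4 we bound Dirac cohomology from below, using a Borel subalgebra adapted to the weight in question. The main difficulty is that such a Borel subalgebra is in general not compatible with $\frp^+$. Sections 5--7 prove the matching upper bound for $\frp^+$-cohomology, by showing that a certain equivariant cohomology module is free. Section 8 contains the counterexamples and the classification.

The freeness argument is modeled on the proof by Webster and Williamson \cite{WW} that the Hochschild homology of a Soergel bimodule is free. We borrow from it the use of a Grothendieck--Springer map and the final step of commutative algebra; their adjoint action is replaced by the action of the automorphism group of a Jordan algebra. Two things are not done here. We do not extend the assertion of \cite{HPR} about common harmonic representatives to nonunitary modules, and we do not compute the discrepancy in \eqref{main} in general when it is nonzero.

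\section{Reduction to a compact Cartan subalgebra}

In Sections 2--7 we assume $\frl\subset\frk$. Then $\frl$ contains a compact Cartan subalgebra $\frt$ of $\frg$, which we identify with $\frt^*$ by the Killing form. From now on $K$ and its maximal torus $T$ are complexified. Passing to a finite cover of $G$, we may assume that half sums of positive roots are characters of $T$.

Fix a character $\mu$ of $T$. The letter $\frn$ will denote the nilradical of a Borel subalgebra containing $\frt$, and $N=\exp\frn$. For a $(\frg,T)$-module $V$ put
\[
m_\frn(V)=\sum_k\dim H^k(\frn,V)_{\mu-\rho(\frn)},\qquad
m_D(V)=\dim H_D(\frg,\frt;V)_\mu .
\]

\begin{lemma}\label{lem:red}
Let $V$ be an irreducible $(\frg,K)$-module.

(a) Let $E$ be an irreducible finite-dimensional $\frl$-module with infinitesimal character $\mu$, and let $\frn\supset\fru$. Then $E$ has multiplicity $m_\frn(V)$ in $H^\cdot(\fru,V)\otimes\C_{\rho(\fru)}$ and multiplicity $m_D(V)$ in $H_D(\frg,\frl;V)$.

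(b) In the hermitian case, $m_\frn(V)$ is the same for all $\frn\supset\frp^+$. This number and $m_D(V)$ vanish if $\mu$ is orthogonal to a compact root.
\end{lemma}

\begin{proof}
Consider the weight $\mu-\rho(\frn)$ in the Hochschild--Serre spectral sequence $H^p(\frn\cap\frl,H^q(\fru,V))\Rightarrow H^{p+q}(\frn,V)$. By \cite{K2}, each copy of $E$ contributes one dimension, always with the same $p$, and other $\frl$-types contribute nothing. This gives the first multiplicity.

By \cite{HPR}, Theorem 6.2, $H_D(\frg,\frl;V)=H_D(\frk,\frl;H_D(\frg,\frk;V))$. By \cite{K3}, Theorem 5.1, $H_D(\frk,\frl;-)$ sends the $\frk$-type with infinitesimal character $\lambda$ to the multiplicity free sum of the $\frl$-types with infinitesimal character in $W(K)\lambda$. Apply this to $\frl$ and to $\frt$. We find that the second multiplicity and $m_D(V)$ both count the $\frk$-types with infinitesimal character $\mu$ in $H_D(\frg,\frk;V)$.

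For (b), use the same arguments with $\frl=\frk$ and $\fru=\frp^+$. No $\frk$-type has singular infinitesimal character.
\end{proof}

By Poincar\'e duality the last space in \eqref{main} is $H^\cdot(\fru,V)\otimes\C_{\rho(\fru)}$. So \eqref{main} says that $m_\frn(V)=m_D(V)$ for all $\frl$-regular $\mu$, both for $\frn\supset\fru$ and for $\frn\supset\bar\fru$. By \cite{CO} and \cite{K3}, both numbers vanish unless
\begin{equation}\label{hyp}
\begin{gathered}
\text{$V$ has infinitesimal character $\mu$, and its weights}\\
\text{are congruent to $\mu-\rho(\frn)$ modulo the root lattice.}
\end{gathered}
\end{equation}

Let $U_\mu$ be the quotient of $U(\frg)$ defined by the infinitesimal character $\mu$, and let $V^\cdot$ be a bounded complex of $(U_\mu,T)$-modules. Let $S$ be the spin module for $(\frg,\frt)$. By \cite{HPR}, Propositions 2.6 and 3.2, $D(\frg,\frt)=C+C^-$, where $C$ is the differential of $\frn$-cohomology and $C^-$ is a differential of degree $-1$. Kostant's formula for $D^2$ gives $D^2=0$ on $(V^\cdot\otimes S)_\mu$. With the usual signs, this space therefore carries anticommuting differentials $d=d_V+C$ and $\delta=C^-$, of degrees $1$ and $-1$. We extend our notation by
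\[
m_\frn(V^\cdot)=\dim H(d),\qquad m_D(V^\cdot)=\dim H(d+\delta).
\]
The second number does not depend on $\frn$.

\begin{lemma}\label{lem:ss}
(a) $m_D(V^\cdot)\le m_\frn(V^\cdot)$, with equality if $m_\frn(V^\cdot)\le1$.

(b) Suppose that a morphism $V_1^\cdot\to V_2^\cdot$ in the bounded derived category of $(U_\mu,T)$-modules induces an isomorphism on $H(d)$ for one choice of $\frn$. Then $m_D(V_1^\cdot)=m_D(V_2^\cdot)$.
\end{lemma}

\begin{proof}
The finite filtration by degree gives a spectral sequence from $H(d)$ to $H(d+\delta)$, whose differentials lower the degree by $1,3,5,\dots$. This proves (a). Applying (a) to a cone, we see that a chain map which is bijective on $H(d)$ is bijective on $H(d+\delta)$. This includes all quasi-isomorphisms, and (b) follows.
\end{proof}

\section{$\frn$-cohomology and sheaves on the flag variety}

Choose a positive system $\Psi$ for which $\mu$ is dominant, with half sum $\rho$. Let $X$ be the flag variety of $\frg$, and let $x\in X$ be the $T$-fixed point with tangent weights $\Psi$. Let $Y$ be the orbit of $x$ under the centralizer of $\mu$ in $\operatorname{Int}\frg$, and let $i:Y\to X$ be the inclusion. The fixed points in $Y$ are the $wx$ with $w\mu=\mu$. For a simple root $\alpha$ of $\Psi$, let $\pi_\alpha$ be the corresponding $\bbP^1$-fibration of $X$.

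Let $\caD_\mu$ be the sheaf of twisted differential operators with global sections $U_\mu$. We normalize it so that, for integral $\mu$, it acts on the line bundle with fiber $\C_{\mu-\rho}$ at $x$. We recall from \cite{BB} and \cite{M} that $\caD_\mu$-modules have no higher cohomology, and that the functor $\Gamma$ of global sections sends irreducible modules to irreducible modules or to zero. Every irreducible $(U_\mu,K)$-module is $\Gamma(\caF)$ for an irreducible $K$-equivariant $\caF$. The direct image of the irreducible $N$-equivariant connection on the cell $Nwx$ has as its sections the dual Verma module of highest weight $w\mu-\rho(\frn)$.

We identify regular holonomic $\caD_\mu$-modules with perverse sheaves. These are twisted if $\mu$ is not integral, a case which will matter only in Corollary \ref{cor:reg}. Since $\mu$ is rational, an irreducible $K$-equivariant $\caF$ is the intermediate extension of a local system with finite monodromy. Hence it is pure in the sense of Saito's theory \cite{Sa}, with scalars extended to $\C$. We omit Tate twists, and also shifts when they play no role. We write $H_Z^\cdot$ for the $Z$-equivariant cohomology of a point. The following facts will be used; their equivariant forms are obtained as in \cite{BL1}.

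\begin{enumerate}
\item[(F1)] A pure equivariant complex is a direct sum of shifts of irreducible equivariant perverse sheaves. In particular, if a torus $Z$ acts trivially on the variety, the $Z$-equivariant cohomology of such a complex is the tensor product of $H^\cdot_Z$ with its ordinary cohomology.
\item[(F2)] Proper direct images, smooth inverse images and external products preserve purity. So does hyperbolic restriction $p_*j^!$ of $\C^\times$-equivariant complexes on a smooth variety \cite{B}. Here $j$ is the inclusion of the attracting set of a component of the fixed locus, and $p$ is its projection to that component.
\item[(F3)] For a torus $Z$, the rank over $H_Z^\cdot$ of the equivariant cohomology of a constructible complex is unchanged by $!$-restriction to the fixed locus (the localization theorem, see \cite{GKM}).
\end{enumerate}

\begin{lemma}\label{lem:P}
For each $\frn$ there is an $N$-equivariant perverse sheaf $\caP_\frn$ such that
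\[
H^k(\frn,\Gamma(\caG))_{\mu-\rho(\frn)}=\Ext^k(\caP_\frn,\caG)
\]
naturally in the complex $\caG$. Here the left side is a generalized weight space, and $\Ext$ is nonequivariant. The sheaf $\caP_\frn$ restricts to $\C[\dim Ny]$ on the cell $Ny$ of each fixed point $y\in Y$, and to zero on the other cells. If $\mu$ is integral and orthogonal to a simple root $\alpha$, then $\pi_{\alpha!}\caP_\frn=0$.
\end{lemma}

\begin{proof}
The functor $H^\cdot(\frn,\Gamma(-))$ is represented by $\caD_\mu\otimes^L_{U(\frn)}\C$. The symbols of a basis of $\frn$ cut out the union of the conormal bundles of the cells, which has codimension $\dim\frn$ in $T^*X$. So they form a regular sequence, and the representing object is the $N$-equivariant module $\caD_\mu/\caD_\mu\frn$. It is regular holonomic, and $\frt$ acts on it from the right. Let $\caP_\frn$ be the generalized eigenspace for $\mu-\rho(\frn)$.

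The $\frn$-cohomology of a dual Verma module is its highest weight line, in degree $0$. By adjunction this gives the restrictions to the cells. Finally, if $\mu\perp\alpha$, our line bundle has degree $-1$ on the fibers of $\pi_\alpha$. Hence $\Gamma$ kills all inverse images under $\pi_\alpha$, and the last assertion also follows by adjunction.
\end{proof}

\section{A lower bound for Dirac cohomology}

To apply Lemma \ref{lem:ss}, we must realize morphisms of equivariant complexes of sheaves by complexes of weight modules.

\begin{lemma}\label{lem:BL}
The natural functor from the bounded derived category of $T$-equivariant $\caD_\mu$-modules to the bounded $T$-equivariant derived category is an equivalence.
\end{lemma}

\begin{proof}
Tensoring with a line bundle, we may assume that $\mu$ is regular. Bernstein and Lunts \cite{BL2} identify the second category with the equivariant derived category of the pair $(U_\mu,T)$. They also show that this is the derived category of $(U_\mu,T)$-modules provided $U_\mu$ is projective over $U(\frt)$; see also \cite{P}.

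To check the proviso, let $\frt'$ be a Cartan subalgebra in apposition to $\frt$ \cite{K1}. An element of $T$ acts on $\frt'$ as a Coxeter element, without nonzero fixed vectors, so $\frt'\perp\frt$. Consequently the cone of nilpotent elements orthogonal to $\frt$ meets $\frt\oplus\frt'$ only in $0$, and has codimension $2\dim\frt$. So the homogeneous generators of $S(\frg)^\frg$ and a basis of $\frt$ form a regular sequence. Then $S(\frg)$ is free over the algebra they generate, and $U(\frg)$ is free over $Z(\frg)\otimes U(\frt)$. Thus $U_\mu$ is free over $U(\frt)$.
\end{proof}

The one-parameter subgroup in the direction of $\mu$ fixes $Y$, and its weights on the normal bundle all have the same sign. Hence $i^!$ is a hyperbolic restriction. For a pure $T$-equivariant complex $\caE$ on $X$ we may therefore write
\begin{equation}\label{dec}
i^!\caE\cong\bigoplus_k\caS_k[n_k],
\end{equation}
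where the $\caS_k$ are irreducible $T$-equivariant perverse sheaves on $Y$. Let $\kappa(\caE)$ be the number of indices $k$ for which $\caS_k$ is supported at a point.

\begin{prop}\label{prop:lower}
Let $V=\Gamma(\caF)$ with $\caF$ irreducible and $K$-equivariant, and decompose $i^!\caF$ as in \eqref{dec}. Then
\[
m_D(V)=\sum_k m_D(\Gamma(i_*\caS_k))\ \ge\ \kappa(\caF).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:BL}, the adjunction morphism $i_*i^!\caF\to\caF$ gives a morphism $\bigoplus_k\Gamma(i_*\caS_k)[n_k]\to V$ in the derived category of $(U_\mu,T)$-modules. Take $\frn$ with roots $-\Psi$. Then $NY=Y$, so $\caP_\frn$ is supported on $Y$, and our morphism is bijective on $H(d)$. Lemma \ref{lem:ss}(b) gives the equality. If $\caS_k$ is supported at a point, then $m_\frn(\Gamma(i_*\caS_k))=1$ by Lemma \ref{lem:P}. Such a term contributes $1$ by Lemma \ref{lem:ss}(a).
\end{proof}

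For regular $\mu$ this is already enough. As noted in the introduction, for linear groups the next statement also follows from \cite{V1}.

\begin{cor}\label{cor:reg}
If $\mu$ is regular, then $m_\frn(V)=m_D(V)=\kappa(\caF)$ for every $\frn$.
\end{cor}

\begin{proof}
Now $Y=\{x\}$, and $m_\frn(V)=\dim H^\cdot(Nx,j^!\caF)$, where $j$ is the inclusion of $Nx$. Since $\mu-\rho$ is a character of $T$, the twist is $T$-equivariantly trivial on the big cell centered at $x$, which contains $Nx$. The cohomology in question is a hyperbolic restriction to $x$. By (F1) and (F2) its dimension is the rank of $H^\cdot_T(Nx,j^!\caF)$, and by (F3) this rank is $\kappa(\caF)$. Now use $\kappa(\caF)\le m_D(V)\le m_\frn(V)$.
\end{proof}

\section{Singular weights in the hermitian case}

In Sections 5--7 the pair $(\frg,\frk)$ is hermitian. Until Theorem \ref{thm:main} we assume that $\mu$ is singular, and that all roots orthogonal to $\mu$ are noncompact and long. Denote them by $\pm\alpha_1,\dots,\pm\alpha_r$, where $\alpha_i$ is a root of $\frp^+$. They are strongly orthogonal, since a root $\alpha_i\pm\alpha_j$ would be compact.

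The long roots of $\frp^+$ are conjugate under $W(K)$, and they include the lowest weight of $\frp^+$. So $\alpha_1^\vee$ and the compact coroots generate the coroot lattice, and $\mu$ is integral. If $V=\Gamma(\caF)$ satisfies \eqref{hyp}, the kernel of $K\to\operatorname{Int}\frg$ acts trivially on the untwisted sheaf $\caF$. We may therefore take all groups inside $\operatorname{Int}\frg$. We choose $\Psi$ to contain the $-\alpha_i$; they are then simple, and we write $\pi_i$ for the corresponding fibrations. The group $Z=\bigcap_i\ker\alpha_i\subset T$ is connected. Its Lie algebra $\frz$ contains $\mu$, so the only roots vanishing on $\frz$ are the $\pm\alpha_i$.

Let $(e_i,h_i,f_i)$ be an $\frsl_2$-triple for $\alpha_i$, and let $(e,h,f)$ be the sum of these commuting triples. Let $\zeta$ be the central element of $\frk$ which acts on $\frp^+$ by $2$. Since $[e,\frp^+]=0$ and $(\ad f)^3=0$, the eigenvalues of $h$ on $\frp^+$ lie in $\{0,1,2\}$. Hence the parabolic subalgebra $\frm\oplus\frv$ defined by $\zeta-h\in\frz$ contains $\frp^+$. Let $M$ be its Levi subgroup, and put
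\[
J=\frm\cap\frp^+,\qquad K_M=K\cap M,\qquad Q_M=K_M\exp J.
\]
Then $K_M$ is the centralizer of $h$ in $M$, and $Q_M$ is parabolic in $M$. Let $A\subset K_M$ be the identity component of the centralizer of $(e,h,f)$ in $M$. As $h$ has eigenvalues $0,\pm2$ on $\frm$, we have
\begin{equation}\label{sl2}
\frm\cong\fra\oplus(\frsl_2\otimes J),\qquad \frk\cap\frm=\fra\oplus[f,J].
\end{equation}
The space $J$ is the Jordan algebra of a tube domain, but we need only the following facts about it.

\begin{lemma}\label{lem:str}
(a) $Z$ is a maximal torus of $A$, and $J^Z=\bigoplus_i\C e_i$.

(b) $A\cdot J^Z$ is dense in $J$.

(c) The stabilizer of $\frz$ in $W(K_M)$ is $W(A)$.

(d) If $w\in W(M)$ sends every $\alpha_i$ to a root of $J$, then $w\in W(K_M)$.
\end{lemma}

\begin{proof}
(a) holds because the centralizer of $\frz$ in $\frg$ is $\frz\oplus\frsl_2^{\,r}$.

(b) Let $v\in J$ be a root vector, for a root $\beta$ different from the $\alpha_i$. The integers $\beta(h_i)$ are nonnegative and have sum $2$. They are at most $1$, \emph{because the $\alpha_i$ are long}. So $\beta(h_i)=\beta(h_j)=1$ for one pair $i\ne j$, and $v$ generates $\C^2\otimes\C^2$ under $\frsl_2^{\,r}$. It follows that $v'=[f_i-f_j,v]$ is a nonzero element of $\fra$, and
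\[
\Big[\sum_k t_ke_k,\,v'\Big]=(t_i-t_j)v.
\]
Hence the action map $A\times J^Z\to J$ is submersive at $(1,\sum t_ke_k)$ when the $t_k$ are distinct.

(c) The centralizer of $Z$ in $K_M$ is $T$, so $W(A)\subset W(K_M)$. The vectors $v$ and $v'$ have the same $Z$-weight. By \eqref{sl2}, the roots of $A$ are thus exactly the restrictions of the roots of $K_M$. Let $w\in W(K_M)$ preserve $\frz$. Choose $w'\in W(A)$ so that $w'w\mu$ and $\mu$ lie in the same open chamber for $A$. Then they lie in the same open chamber for $K_M$, and $w'w=1$.

(d) The element $h$ is proportional to $\sum\alpha_i$, and all roots of $J$ take the value $2$ on $h$. So $\langle wh,h\rangle=\langle h,h\rangle$, which forces $wh=h$.
\end{proof}

Let $X_M=Mx$. It contains $Y\cong(\bbP^1)^r$, on which we use the coordinates $\exp(\sum y_if_i)x$. Let $Y^\circ=(\C^\times)^r$, and let $P$ be the parabolic subgroup stabilizing $Y$. Then $K_M\cap P=TN'$ is a Borel subgroup of $K_M$, whose unipotent radical $N'$ acts trivially on $Y$. So $K_MY=K_M\times_{TN'}Y$ is smooth and closed in $X_M$. It contains
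\[
O=K_MY^\circ\cong K_M/ZN'
\]
as the complement of a divisor with normal crossings.

The weight $-\sum\alpha_i$ is orthogonal to the roots of $K_M$, so it extends to a character $\chi$ of $K_M$. This character is trivial on $Z$, hence on $A$. Thus $\varphi(ky)=\chi(k)y_1\cdots y_r$ defines an $A$-invariant map $O\to\C^\times$. Let $\caL_0$ be the local system on $\C^\times$ with monodromy $-1$, and put $\caL=\varphi^*\caL_0$. We use the same letter for inverse images of $\caL$. Its monodromy around each boundary divisor is $-1$. So the $!$- and $*$-extensions of $\caL$ to $X_M$ coincide, and define a pure complex $\caB$.

Finally, let $c=\exp\frac{\pi}{4}(e-f)$ be the Cayley transform. It commutes with $A$, and $\Ad(c)h=-(e+f)$. On each factor of $Y$ it interchanges $\{0,\infty\}$ and $\{1,-1\}$.

\section{Freeness of equivariant cohomology}

We also write $c$ for the map $O\to X_M$, $y\mapsto cy$. Let $\tau:K_M/N'\to O$ be the natural $Z$-torsor. For an $A$-equivariant complex $\caG$ on $X_M$ define
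\[
F(\caG)=H_A^\cdot(O,\caL\otimes c^!\caG),\qquad
F_0(\caG)=H_A^\cdot(K_M/N',\tau^*(\caL\otimes c^!\caG)).
\]
Both $H_A^\cdot$ and $R=H^\cdot_{K_M}(O)\cong H^\cdot_Z$ act on $F(\caG)$. The map $\tau$ is a tower of $\C^\times$-bundles, whose Chern classes freely generate $R$. The Gysin sequences therefore show that
\begin{equation}\label{gysin}
\dim F_0(\caG)=\rk_R F(\caG)\quad\text{if $F(\caG)$ is free over $R$.}
\end{equation}

Let $a:M\times X_M\to X_M$ be the action. For a $K_M$-equivariant complex $\caE$ on $X_M$, let $\Av\caE$ be the $*$-direct image of $a^*\caE$ under the projection $\exp J\times X_M\to X_M$. It is $Q_M$-equivariant. If $\caG$ is $\exp J$-equivariant, then $\Av\caG=\caG$ and $\Ext^\cdot(\caG,\Av\caE)=\Ext^\cdot(\caG,\caE)$.

Define $b:J\times O\to X_M$ by $b(u,y)=\exp(u)cy$, and let $\caY=\pr_{J*}(\caL\otimes b^!\caE)$. By base change,
\begin{equation}\label{FY}
F(\Av\caE)=H_A^\cdot(J\times O,\caL\otimes b^!\caE)=H^\cdot_A(J,\caY).
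\end{equation}

\begin{lemma}\label{lem:pure}
If $\caE$ is pure, then $\caY$ is pure.
\end{lemma}

\begin{proof}
The map $(a,\pr_2):M\times X_M\to X_M\times X_M$ is smooth and $X_M$ is projective. So
\[
\caC=\pr_{M*}(a,\pr_2)^*(\caE\boxtimes\caB)
\]
is pure on $M$. Since $\caB$ is the $*$-extension of $\caL$, the complex $\caC$ is also the direct image of $\caL\otimes a^!\caE$ from $M\times O$.

By \eqref{sl2}, the Lie algebras of $Q_M$ and $cK_Mc^{-1}$ span $\frm$, because $e$, $h$ and $e+f$ span $\frsl_2$. Hence the map
\[
K_M\times J\times K_M\to M,\qquad (k,u,k')\mapsto k\exp(u)ck',
\]
is smooth, and the inverse image of $\caC$ under it is pure. By base change, the equivariance of $\caE$ and the identity $\varphi(k'y)=\chi(k')\varphi(y)$, this inverse image is $\C\boxtimes\caY\boxtimes\chi^*\caL_0$. Hence $\caY$ is pure.
\end{proof}

\begin{prop}\label{prop:free}
If $\caE$ is pure and $K_M$-equivariant, then $F(\Av\caE)$ is free of finite rank over $H_A^\cdot$ and over $R$.
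\end{prop}

\begin{proof}
Choose a generic one-parameter subgroup of $Z$. Let $B_A\subset A$ be the Borel subgroup, and $J^{\ge}\subset J$ the subspace, given by its nonnegative weights. The map
\[
\sigma:A\times_{B_A}J^{\ge}\to J
\]
is proper, and it is surjective by Lemma \ref{lem:str}(b). By (F1) and (F2), $\C_J$ is an equivariant direct summand of $\sigma_!\C$. By adjunction, the $H_A^\cdot$-module $H_A^\cdot(J,\caY)$ is then a direct summand of
\[
H_A^\cdot(A\times_{B_A}J^{\ge},\sigma^!\caY)=H_Z^\cdot(J^{\ge},j^!\caY)
=H_Z^\cdot(J^Z,p_*j^!\caY),
\]
where $j:J^\ge\to J$ is the inclusion and $p:J^\ge\to J^Z$ the projection. The complex $p_*j^!\caY$ is pure by Lemma \ref{lem:pure} and (F2). So by (F1) the last module is free of finite rank over $H_Z^\cdot$, hence over $H_A^\cdot$. A graded direct summand of it is again free.

Put $s=\dim Z$. Both $H_A^\cdot$ and $R$ are polynomial rings in $s$ variables, finite over $H_{K_M}^\cdot$, and they induce the same action of $H_{K_M}^\cdot$ on $F(\Av\caE)$. Depth is preserved under finite ring maps. So $F(\Av\caE)$, if nonzero, is a finitely generated graded $R$-module of depth $s$. It is free by the Auslander--Buchsbaum formula.
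\end{proof}

It remains to find the rank. We regard complexes on $X_M$ as complexes on $X$, so that $\kappa$ is defined for them.

\begin{lemma}\label{lem:rank}
For a pure $T$-equivariant complex $\caE$ on $X$, both
\[
H_Z^\cdot(Y^\circ,\caL\otimes c^!\caE)\quad\text{and}\quad
H_Z^\cdot(J^Z\times Y^\circ,\caL\otimes b^!\caE)
\]
have rank $\kappa(\caE)$ over $H^\cdot_Z$.
\end{lemma}

\begin{proof}
Both modules depend only on $i^!\caE$. Since $T$ is the adjoint torus, its stabilizers on $Y$ are connected. So each $\caS_k$ in \eqref{dec} is an external product of copies of the sheaves $\C_{\{0\}}$, $\C_{\{\infty\}}$ and $\C_{\bbP^1}[1]$. By (F1) and the K\"unneth formula, it suffices to check that for one factor the ordinary cohomology has dimension $1$, $1$ and $0$ respectively.

For the constant sheaf this follows from $H^\cdot(\C^\times,\caL_0)=0$. For the point sheaves the first module is clear, since $c^{-1}(0)$ and $c^{-1}(\infty)$ lie in $\C^\times$. For the second, note that $\exp(\C e_i)$ fixes $0$ and acts simply transitively on its complement. So $b^{-1}(0)$ is an affine line, and $b^{-1}(\infty)$ is $\C^\times$ minus a point, with the nontrivial local system $\caL_0$. In each case the total cohomology has dimension $1$.
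\end{proof}

\begin{cor}\label{cor:F0}
If $\caE$ is a pure $K_M$-equivariant complex on $X_M$, then $\dim F_0(\Av\caE)=\kappa(\caE)$.
\end{cor}

\begin{proof}
By \eqref{FY}, the rank of $F(\Av\caE)$ over $H_A^\cdot$ is the rank of $H_Z^\cdot(J\times O,\caL\otimes b^!\caE)$ over $H_Z^\cdot$. The $Z$-fixed points of $K_M/TN'$ are indexed by $w\in W(K_M)$, and the fiber of $O$ over $w$ is $wY^\circ\cong T/wZw^{-1}$. By Lemma \ref{lem:str}(c), $O^Z$ is therefore the disjoint union of the $wY^\circ$ with $w\in W(A)$. These components are permuted transitively by the normalizer of $Z$ in $A$. By (F3) and Lemma \ref{lem:rank}, the rank over $H_A^\cdot$ is $|W(A)|\,\kappa(\caE)$.

The degrees of the basic invariants of $W(A)$ have product $|W(A)|$. Comparing the leading terms at $1$ of the Hilbert series, we see that the rank over $R$ is $\kappa(\caE)$. Now apply Proposition \ref{prop:free} and \eqref{gysin}.
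\end{proof}

\section{$\bar\fru$-cohomology of irreducible modules}

The irreducible $Q_M$-equivariant perverse sheaves on $X_M$ are the intersection complexes of the closures of the orbits $Q_Mwx$, $w\in W(M)$. Let $\caI$ be the one with $w=1$. The group $Q_M\cap P$ fixes $x$, so $Q_Mx$ is closed in $Q_MY=Q_M\times_{Q_M\cap P}Y$. Thus
\begin{equation}\label{supp}
\overline{Q_Mx}\cap Y=\{x\}.
\end{equation}
For any other orbit, Lemma \ref{lem:str}(d) gives an $i$ such that $-w\alpha_i$ is a root of $Q_M$. This is the tangent weight at $wx$ of the fiber of $\pi_i$, so the orbit closure is a union of such fibers. Hence \emph{every irreducible $Q_M$-equivariant perverse sheaf other than $\caI$ is an inverse image under some $\pi_i$.}

For a $Q_M$-equivariant complex $\caG$, let $[\caG:\caI]$ be the total multiplicity of $\caI$, counted without signs, in the perverse cohomology sheaves of $\caG$.

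\begin{lemma}\label{lem:mult}
If $\caE$ is a pure $K_M$-equivariant complex on $X_M$, then $[\Av\caE:\caI]=\kappa(\caE)$.
\end{lemma}

\begin{proof}
The map $O\to\pi_i(O)$ is a $\C^\times$-bundle, and $\caL$ has monodromy $-1$ on its fibers. So $F$ kills inverse images under $\pi_i$, and by \eqref{gysin} so does $F_0$. On the other hand $\Av\caI=\caI$, and $\kappa(\caI)=1$ by \eqref{supp}. So $F_0(\caI)$ is one-dimensional by Corollary \ref{cor:F0}. On $Q_M$-equivariant perverse sheaves the cohomological functor $F_0$ is therefore concentrated in a single degree, and it counts the multiplicity of $\caI$. The spectral sequence of the perverse filtration then gives $\dim F_0(\caG)=[\caG:\caI]$ for every $Q_M$-equivariant complex $\caG$. Apply Corollary \ref{cor:F0} once more.
\end{proof}

\begin{prop}\label{prop:upper}
Let $V=\Gamma(\caF)$ satisfy \eqref{hyp}, with $\caF$ irreducible and $K$-equivariant. If $\frn\supset\frp^+$, then $m_\frn(V)\le\kappa(\caF)$.
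\end{prop}

\begin{proof}
By Lemma \ref{lem:red}(b) we may assume $\frn\supset J\oplus\frv$. Let $j$ be the inclusion of $\exp(\frv)X_M$ in $X$, and let $p$ be its projection to $X_M$. Then $\caE=p_*j^!\caF$ is the hyperbolic restriction defined by $\zeta-h$. So it is pure and $K_M$-equivariant. Moreover $\kappa(\caE)=\kappa(\caF)$. This follows from (F3) and the first formula of Lemma \ref{lem:rank}, since $\zeta-h\in\frz$ and hence the $Z$-fixed locus of $p^{-1}(cY^\circ)$ is $cY^\circ$.

The sheaf $\caP_\frn$ is $\exp\frv$-equivariant, and its stalks vanish outside $NY\subset\exp(\frv)X_M$. So $\caP_\frn=j_!p^*\caP$, where $\caP$ is its restriction to $X_M$. As $\caP$ is $\exp J$-equivariant, Lemma \ref{lem:P} gives
\[
m_\frn(V)=\dim\Ext^\cdot(\caP,\caE)=\dim\Ext^\cdot(\caP,\Av\caE).
\]
We estimate this one composition factor at a time. Since $X_M$ is a union of fibers of $\pi_i$, Lemma \ref{lem:P} and base change give $\pi_{i!}\caP=0$. So factors other than $\caI$ contribute nothing. By \eqref{supp}, the restriction of $\caP$ to the support of $\caI$ is the extension by zero of a constant sheaf on the cell $(N\cap M)x$. This cell lies in the smooth variety $Q_Mx$, on which $\caI$ is constant. Hence $\dim\Ext^\cdot(\caP,\caI)=1$, and
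\[
m_\frn(V)\le[\Av\caE:\caI]=\kappa(\caE)=\kappa(\caF).\qedhere
\]
\end{proof}

We now drop the assumptions on $\mu$ and collect the results.

\begin{thm}\label{thm:main}
Let $\frqq=\frl\oplus\fru$ be holomorphic and let $V$ be any irreducible $(\frg,K)$-module. Let $E$ be an irreducible finite-dimensional $\frl$-module whose infinitesimal character $\mu$ is not orthogonal to any short noncompact root. Then $E$ has the same multiplicity in
\[
H_D(\frg,\frl;V),\qquad H^\cdot(\bar\fru,V)\otimes\C_{\rho(\bar\fru)}
\qquad\text{and}\qquad H_\cdot(\fru,V)\otimes\C_{\rho(\bar\fru)}.
\]
In particular, if $\frg$ is simply laced, these three $\frl$-modules are isomorphic.
\end{thm}

\begin{proof}
The roles of $\frp^+$ and $\frp^-$ can be exchanged. By Section 2 it is thus enough to prove $m_\frn(V)=m_D(V)$ for $\frn\supset\frp^+$, assuming \eqref{hyp}. If $\mu$ is orthogonal to a compact root, both numbers are zero. If $\mu$ is regular, use Corollary \ref{cor:reg}. Otherwise we are in the setting of Section 5. Then Proposition \ref{prop:lower}, Lemma \ref{lem:ss}(a) and Proposition \ref{prop:upper} give
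\[
\kappa(\caF)\le m_D(V)\le m_\frn(V)\le\kappa(\caF).\qedhere
\]
\end{proof}

\begin{rmk}
Under \eqref{hyp}, both $m_\frn$ and $m_D$ are multiplicative for outer tensor products. So the theorem extends to semisimple hermitian groups, with root lengths compared inside each simple factor.
\end{rmk}

\section{Counterexamples and the classification}

In this section $G$ is the analytic subgroup with Lie algebra $\frg_0$ of the simply connected complex group, and $\mu$ is integral. Lemma \ref{lem:P} does not involve the real form. We may therefore use it with $\frt$ replaced by the centralizer $\frh$ of a maximal torus $T$ of $K$, even if the ranks are unequal.

Let $\Sigma\subset X$ be a smooth, closed, connected, $K$-stable subvariety containing $Y$. Put $\caF=\C_\Sigma[\dim\Sigma]$ and $V_\Sigma=\Gamma(\caF)$; this $(\frg,K)$-module is irreducible or zero. Let $\frn$ be the sum of the positive weight spaces of a regular one-parameter subgroup of $T$. For a fixed point $y\in Y$, let $n(y)$ be the number of its positive weights on $T_y\Sigma/T_yY$.

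\begin{lemma}\label{lem:smooth}
(a) If $\mu$ is regular, then $H^\cdot(\frn,V_\Sigma)\ne0$.

(b) Suppose that $\frh=\frt$, that $Y\cong\bbP^1$, and that $n(y)$ takes different values at the two fixed points of $Y$. Then $m_\frn(V_\Sigma)=2$ and $m_D(V_\Sigma)=0$.
\end{lemma}

\begin{proof}
Let $\Delta_y$ be the extension by zero of $\C_{Ny}[\dim Ny]$. The intersection $\Sigma\cap Ny$ is the attracting cell of $y$ in $\Sigma$, an affine space. So $\Ext^\cdot(\Delta_y,\caF)$ is one-dimensional, in degree
\[
k(y)=\dim Ny+\dim\Sigma-2\dim(\Sigma\cap Ny).
\]
In (a) we have $\caP_\frn=\Delta_x$, and we are done.

In (b), label the fixed points so that $\dim Ny_1=\dim Ny_0+1$. Lemma \ref{lem:P} gives an exact sequence $0\to\Delta_{y_1}\to\caP_\frn\to\Delta_{y_0}\to0$. The connecting map for $\Ext^\cdot(-,\caF)$ vanishes, because
\[
k(y_0)-k(y_1)=1+2(n(y_1)-n(y_0))\neq1.
\]
Hence $m_\frn(V_\Sigma)=2$. The complex $i^!\caF$ is a shift of $\C_Y$. Now $i_*\C_Y$ is an inverse image under $\pi_\alpha$, where $\alpha$ is the simple root orthogonal to $\mu$, so $\Gamma$ kills it. Proposition \ref{prop:lower} gives $m_D(V_\Sigma)=0$.
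\end{proof}

Below, $\omega_\alpha$ denotes the fundamental weight of a simple root $\alpha$ of $\Psi$.

\begin{prop}\label{prop:short}
If $\frqq$ is holomorphic and $\frg$ is not simply laced, then \eqref{main} fails for some irreducible $V$.
\end{prop}

\begin{proof}
Here $\frg_0$ is $\mathfrak{sp}(2n,\bbR)$ with $n\ge2$, or $\mathfrak{so}(2,2n+1)$ with $n\geq1$. In both cases there is a subsystem of type $C_2$ in which $2\epsilon_1$, $\epsilon_1+\epsilon_2$ and $2\epsilon_2$ are roots of $\frp^+$. Choose $\Psi$ so that $\alpha=\epsilon_1+\epsilon_2$ and $-2\epsilon_2$ are simple, and let $\mu=\rho-\omega_\alpha$.

These two simple roots define a subvariety $X'$ through $x$, with stabilizer $P'$. It is the variety of isotropic flags in $\C^4$. Let $v_{\pm1},v_{\pm2}$ be a basis of $\C^4$ with weights $\pm\epsilon_1,\pm\epsilon_2$. Then $Y$ consists of the flags with plane $\langle v_{-1},v_2\rangle$. Let $\Sigma'\subset X'$ consist of the flags whose line lies on the smooth quadric $z_1z_{-1}+z_2z_{-2}=0$. It contains $Y$, and it is stable under $K\cap P'$, which acts through $GL_2$. Since $K/(K\cap P')$ is projective, $\Sigma=K\times_{K\cap P'}\Sigma'$ is smooth and closed in $X$.

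At both fixed points of $Y$, the weights of $T_yX'/T_yY$ are $2\epsilon_1$, $\epsilon_1-\epsilon_2$ and $-2\epsilon_2$. The weight normal to $\Sigma'$ is $2\epsilon_1$ at the line $\C v_{-1}$, and $-2\epsilon_2$ at the line $\C v_2$. Exactly one of these two is a root of $\frn$ when $\frn\supset\bar\fru$. The weights coming from $K/(K\cap P')$ are the same at both points. So Lemma \ref{lem:smooth}(b) applies. As $\mu$ is $\frl$-regular, Lemma \ref{lem:red}(a) shows that \eqref{main} fails for $V_\Sigma$.
\end{proof}

For $Sp(4,\bbR)$, this module consists of the $K$-finite odd functions on $\bbR^4\setminus0$ which are homogeneous of degree $-1$.

\begin{prop}\label{prop:nonhol}
If $\frl\subset\frk$ and $\frqq$ is not holomorphic, then \eqref{main} fails for some irreducible unitary $V$.
\end{prop}

\begin{proof}
Suppose the roots of $\fru\cap\frp$ were stable under $W(K)$. The $W(K)$-average of an element defining $\frqq$ would then be central in $\frk$ and positive on $\fru\cap\frp$, making $\frqq$ holomorphic. So there are a compact root $\gamma$ and a noncompact root $\beta$ such that exactly one of $\beta$, $s_\gamma\beta$ is a root of $\fru$. In particular $\gamma$ is not a root of $\frl$.

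Changing the sign of $\gamma$, we may assume $\langle\beta,\gamma\rangle<0$. Then $\{\beta,\gamma\}$ is a base of the system of roots in its span, unless this system is $G_2$ and the angle is $120^\circ$. In that case replace $\beta$ by the root $\beta'$ on the same side of $\bbR\gamma$ at angle $150^\circ$. It is noncompact, since the compact roots other than $\pm\gamma$ are orthogonal to $\gamma$. It inherits the property of $\beta$, since $\beta$ and $s_\gamma\beta$ are positive combinations of $\beta'$ and $s_\gamma\beta'$. We can thus choose $\Psi$ so that $\beta$ and $\gamma$ are simple.

Let $\mu=\rho-\omega_\gamma$, which is $\frl$-regular. Let $\Sigma$ be the inverse image under $\pi_\beta$ of the closed orbit $K\pi_\beta(x)$; it contains $Y\subset Kx$. The weights of $T_x\Sigma/T_xY$ are $\beta$ and the compact roots in $\Psi\setminus\{\gamma\}$. At $s_\gamma x$ they are the same, except that $\beta$ is replaced by $s_\gamma\beta$. So Lemma \ref{lem:smooth}(b) applies to $\frn\supset\bar\fru$, and \eqref{main} fails for $V_\Sigma$.

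By the duality theorem (\cite{HMSW}, \cite{Ki}), $V_\Sigma$ is dual to a module cohomologically induced from a unitary character of the Levi subgroup with roots $\pm\beta$. The character is in the weakly good range because $\mu$ is dominant. Hence $V_\Sigma$ is unitary by \cite{V2}.
\end{proof}

\begin{prop}\label{prop:noncpt}
If $\frl\not\subset\frk$, then there is an irreducible unitary $V$ with $H_D(\frg,\frl;V)=0$ and $H^\cdot(\bar\fru,V)\neq0$.
\end{prop}

\begin{proof}
Let $q$ be the restriction to $\frp\cong\frp^*$ of the symbol of the Casimir element of $\frl$. Its radical is the orthogonal complement of $\frl\cap\frp$. Since $\frp_0$ is irreducible under $\frk_0$ and $0\neq\frl\cap\frp\neq\frp$, the form $q$ is not $K$-invariant. By Kostant and Rallis \cite{KR}, the ideal of the nilpotent cone of $\frp$ is generated by the invariants of positive degree, and none of these is linear. So $q$ is nonzero at some nilpotent element of $\frp$. This element lies in the nilradical of a $\theta$-stable Borel subalgebra. Let $\Sigma$ be the closed $K$-orbit of this Borel subalgebra.

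Choose $\frh\subset\frl$, an $\frh$-fixed point $x\in\Sigma$, and $\mu=\rho$. Then $V=V_\Sigma$ is an irreducible unitary module of the fundamental series (\cite{HMSW}, \cite{V2}). Lemma \ref{lem:smooth}(a) with $\frn\supset\bar\fru$, and the Hochschild--Serre spectral sequence, give $H^\cdot(\bar\fru,V)\ne0$.

Filter $V$ by the order of derivatives normal to $\Sigma$. Then $\operatorname{gr}V$ embeds in the sections of a line bundle on the conormal bundle of $\Sigma$. This variety is irreducible and $q$ defines a nonzero function on it, so $q$ acts injectively on $\operatorname{gr}V$. By Kostant's formula (see \cite{HPR}, Section 2), $-D^2$ differs by a scalar from the diagonal action of the Casimir element of $\frl$ on $V\otimes S$. Its leading term is thus $q\otimes1$. Hence $D^2$ is injective, and $H_D(\frg,\frl;V)=0$.
\end{proof}

Propositions \ref{prop:short}--\ref{prop:noncpt}, Theorem \ref{thm:main} and \cite{HPR}, Theorem 7.8, together give the classification.

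\begin{thm}\label{thm:class}
Let $\frg_0$ be a noncompact simple real Lie algebra and let $\frqq\ne\frg$ be a $\theta$-stable parabolic subalgebra. Let $G$ range over the connected groups with finite center and Lie algebra $\frg_0$.

(a) The isomorphisms \eqref{main} exist for all irreducible $(\frg,K)$-modules if and only if $\frqq$ is holomorphic and $\frg$ is simply laced.

(b) They exist for all irreducible unitary $(\frg,K)$-modules if and only if $\frqq$ is holomorphic. \qed
\end{thm}

\end{document}
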